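\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\O{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\area{\operatorname{area}}
\def\logarea{\operatorname{logarea}}
\begin{document}
\title{A sharp criterion for the Lebesgue measure of escaping sets of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler showed that the non-escaping set of an entire function $f$ of order $\rho$ has finite logarithmic area near $\infty$ if $|f(z)|\geq(1+\varepsilon)|z|$ and $|zf'(z)/f(z)|\geq |z|^{\rho/2+\varepsilon}$ outside a set of finite logarithmic area. For $\rho>0$ we lower these bounds to $1$ and $\exp(C\sqrt{\rho\log|z|\log\log|z|})$, and we show that the second bound is optimal apart from the value of the absolute constant~$C$. We also treat functions of zero or infinite order.
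\end{abstract}

\section{Introduction and results}
Let $f$ be a transcendental entire function with iterates $f^n$, Fatou set $F(f)$, Julia set $J(f)$ and \emph{escaping set} $I(f)=\{z\colon f^n(z)\to\infty\}$. We write $\rho(f)$ for its order, $M(r,f)$ for its maximum modulus and $M^n(r,f)$ for the iterates of $r\mapsto M(r,f)$. Fix $R$ such that $M(r,f)>r$ for $r\geq R$. The \emph{fast escaping set} $A(f)\subset I(f)$, introduced in~\cite{BH}, consists of the points $z$ for which there is $l\in\N$ with $|f^n(z)|\geq M^{n-l}(R,f)$ for all $n>l$.

McMullen~\cite{McM} proved that the escaping set and the Julia set of $\sin(\alpha z+\beta)$ have positive area. Further classes of functions with this property were found in~\cite{AB,BC,Six,Wolff}; see~\cite[Section~9.2]{BR} for a survey. On the other hand, there are functions of every positive order whose escaping set has area zero~\cite{BCui}.

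Our starting point is a general criterion of Bergweiler~\cite{Ber}. Put
\[
\Delta=\{z\colon|z|\geq1\},\qquad \logarea S=\int_S\frac{dx\,dy}{|z|^2},\qquad L(z)=\frac{zf'(z)}{f(z)} .
\]
By~\cite[Theorem~1.1]{Ber}, if $f$ has finite order, $\varepsilon>0$ and
\begin{equation}\label{old}
|L(z)|\geq|z|^{\rho(f)/2+\varepsilon}\quad\text{and}\quad|f(z)|\geq(1+\varepsilon)|z|
\end{equation}
for all $z\in\Delta$ outside a set of finite logarithmic area, then
\begin{equation}\label{concl}
\logarea(\Delta\setminus I(f))<\infty .
\end{equation}
If even $|f(z)|\geq\exp(|z|^\varepsilon)$ outside such a set, then $I(f)$ may be replaced by $A(f)$; see~\cite[Theorem~1.2]{Ber}. The exponent $\rho(f)/2$ comes from counting preimages, and to our knowledge it has not been lowered since.

We determine how large $L$ has to be. In what follows $\psi\colon[1,\infty)\to[1,\infty)$ is a non-decreasing function, and
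\[
\lambda(\psi)=\liminf_{r\to\infty}\frac{\log\psi(r)}{\sqrt{\log r\,\log\log r}} .
\]
Instead of~\eqref{old} we consider the condition
\begin{equation}\label{H}
\logarea\{z\in\Delta\colon |L(z)|<\psi(|z|)\ \text{or}\ |f(z)|<1\}<\infty .
\end{equation}

\begin{theorem}\label{t1}
There is an absolute constant $C_0$ with the following property. If $f$ has finite order and satisfies~\eqref{H} with $\lambda(\psi)>C_0\sqrt{\rho(f)}$, then
\[
\logarea(\Delta\setminus A(f))<\infty .
\]
If, moreover, $F(f)$ has no multiply connected component, then $A(f)$ may be replaced by $A(f)\cap J(f)$.
\end{theorem}

In particular, one can take $\psi(r)=r^\varepsilon$, whatever the order. So Theorem~\ref{t1} contains both results just quoted.

A simple example is $f(z)=\sin z+\exp(z^3)$. The set of $z\in\Delta$ where $|\re z^3|\leq2|z|$ or $|\im z|\leq2$ has finite logarithmic area. Outside this set one of the two summands dominates, so that $|f(z)|\geq1$ and $|L(z)|\geq|z|/2$ for large~$z$. Thus Theorem~\ref{t1} applies. But~\eqref{old} fails, since $L(z)=\O(|z|)$ in a sector.

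Apart from the value of $C_0$, the condition on $\psi$ cannot be relaxed. This remains so under a much stronger hypothesis on~$|f|$.

\begin{theorem}\label{t2}
There is an absolute constant $c_0>0$ with the following property. Let $\rho>0$, and suppose that $\lambda(\psi)<c_0\sqrt\rho$ and $\psi(r)\leq r^{\rho/10}$ for large~$r$. Then there is an entire function $f$ of order $\rho$ such that
\begin{equation}\label{H2}
\logarea\{z\in\Delta\colon |L(z)|<\psi(|z|)\ \text{or}\ |f(z)|<\exp(|z|^{\rho/10})\}<\infty ,
\end{equation}
but $\logarea(\Delta\setminus I(f))=\infty$. If $\log\psi(r)=\O(\sqrt{\log r})$, one can even achieve that $\logarea(\Delta\cap I(f))<\infty$.
\end{theorem}

Since $\rho$ may be taken large in Theorem~\ref{t2}, the two theorems give a characterization which involves no unspecified constants.

\begin{corollary}
Suppose that $\log\psi(r)=\O(\log r)$. Then~\eqref{H} implies \eqref{concl} for all transcendental entire functions of finite order if and only if $\lambda(\psi)=\infty$.
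\end{corollary}

If we only ask that $A(f)$ have full density at $\infty$, the factor $\log\log r$ can be replaced by any iterated logarithm $\log^{[q]}r$. By the last claim of Theorem~\ref{t2} it cannot be replaced by a constant. As usual, $D(z,r)$ is the open disk with center $z$ and radius~$r$.

\begin{theorem}\label{t3}
Let $q\geq2$. Suppose that $f$ has finite order and satisfies~\eqref{H}, where $\psi(r)=\exp\sqrt{\log r\,\log^{[q]}r}$ for large~$r$. Then
\[
\area(A(f)\cap D(0,r))\sim\pi r^2\quad\text{as }r\to\infty .
\]
If $F(f)$ has no multiply connected component, then $A(f)$ may be replaced by $A(f)\cap J(f)$.
\end{theorem}

There is also a version without any restriction on the growth. Let $n(r,a)$ be the number of $a$-points of $f$ in $\{z\colon|z|\leq r\}$, and let $n(r)=\max_a n(r,a)$. In~\cite[Theorem~1.3]{Ber} the following result is proved with $\Psi(x)=x^{1/2+\varepsilon}$.

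\begin{theorem}\label{t4}
Let $\Psi(x)=\exp(C_0\sqrt{\log x\log\log x})$ for $x\geq3$ and $\Psi(x)=1$ for $x<3$. If $\varepsilon>0$ and
\[
\logarea\{z\in\Delta\colon |L(z)|<\Psi(n(|z|))\ \text{or}\ |f(z)|<(1+\varepsilon)|z|\}<\infty ,
\]
then~\eqref{concl} holds. If $F(f)$ has no multiply connected component, then $I(f)$ may be replaced by $I(f)\cap J(f)$.
\end{theorem}

As in~\cite{Ber}, we show that taking preimages contracts logarithmic area. The new ingredient is the following local result. It says that at most points where the logarithmic derivative of a function $g$ is large, $\log g$ is almost linear on a disk with large image.

\begin{proposition}\label{prop}
There are absolute constants $C_1,c_1>0$ with the following property. Let $Q$ be a square of side length $\ell$, let $g\not\equiv0$ be holomorphic in a neighborhood of $\overline Q$, and put $G=g'/g$. Suppose that $2\leq\mu\leq N$ and $\int_Q|G|\,dx\,dy\leq\ell N$. Then there is a set $E\subset Q$, containing the zeros of $g$ in~$Q$, with
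\begin{equation}\label{Ebound}
\area E\leq C_1\ell^2\exp\!\left(-c_1\frac{(\log\mu)^2}{\log N}\right)
\end{equation}
such that if $z\in Q\setminus E$ and $\ell|G(z)|\geq\mu$, then $D(z,\mu^{1/20}/|G(z)|)\subset Q$ and $|G(\zeta)-G(z)|\leq\frac12|G(z)|$ for all $\zeta$ in this disk.
\end{proposition}

The form of~\eqref{Ebound} is familiar from the work of Jones and Makarov~\cite{JM} on harmonic measure, and from the growth estimates for frequently oscillating subharmonic functions due to Buhovsky, Gl\"ucksam, Logunov and Sodin~\cite{BGLS} and to Gl\"ucksam~\cite{Glu}. From these papers we take the idea of playing a loss of density off against a gain in growth. Their results do not apply directly, because $G$ has poles and so $\log|G|$ is not subharmonic. We use instead that the residues of $G$ are positive.

The example in Theorem~\ref{t2} combines fat Cantor sets with H\"ormander's solution of the $\bar\partial$-equation, as was done for another purpose in~\cite{BGLS}. H\"ormander's method was used in transcendental dynamics in~\cite{EGP}.

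\section{Proof of Proposition~\ref{prop}}
In this section $C$ denotes absolute constants, not always the same. We write $|S|$ for the area of $S$ and $dA$ for the area element. Squares are half-open. The side length of a square $S$ is $\ell(S)$, and $3S$ is the concentric square of side length $3\ell(S)$. The dyadic subsquares of generation $j$ of a square are the $4^j$ squares obtained by bisecting $j$ times.

Let $\chi$ be a smooth function with $0\leq\chi\leq1$ and with compact support in the domain of~$g$. Let $z_j$ be the zeros of $g$, repeated according to multiplicity. The Cauchy--Pompeiu formula gives
\begin{equation}\label{cauchy}
\chi(z)G(z)=\int\frac{d\sigma(\xi)}{z-\xi},\qquad \sigma=\sum_j\chi(z_j)\delta_{z_j}+\frac1\pi G\,\bar\partial\chi\,dA .
\end{equation}
Letting $z\to\infty$ shows that $\sigma(\C)=0$. As the first part of $\sigma$ is positive, the total variation of $\sigma$ satisfies
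\begin{equation}\label{mass}
\sum_j\chi(z_j)\leq\|\sigma\|\leq\int|G|\,|\nabla\chi|\,dA .
\end{equation}

\begin{lemma}\label{la1}
There is an absolute constant $C_2\geq1$ with the following property. Let $R$ be a square with $3R\subset Q$, and let $\eta\leq1$ be a power of~$2$. Let $\nu$ be an absolutely continuous measure on $R$ such that every dyadic subsquare $S$ of $R$ satisfies $\nu(S)\leq2|S|(\ell(R)/\ell(S))^{1/2}$, and such that $\nu(S)\geq\frac12|S|$ if $\ell(S)=\eta\ell(R)$. Then
\[
\int_R|G|\,dA\leq2\int_R|G|\,d\nu+C_2\eta^{1/4}\int_{3R}|G|\,dA .
\]
\end{lemma}
\begin{proof}
We may assume that $\ell(R)=1$. Take $\chi$ supported in $3R$ with $\chi=1$ on $R$ and $|\nabla\chi|\leq C$, and put $U(z)=\int|z-\xi|^{-5/4}d|\sigma|(\xi)$. Since $\nu(D(\xi,s))\leq Cs^{3/2}$ for all $\xi$ and $s$, Fubini's theorem and~\eqref{mass} yield
\[
\int_RU\,dA+\int_RU\,d\nu\leq C\|\sigma\|\leq C\int_{3R}|G|\,dA .
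\]
If $|z-\xi|\leq|w-\xi|$, then $|z-w|\leq2|w-\xi|$ and hence
\[
\left|\frac1{z-\xi}-\frac1{w-\xi}\right|=\frac{|z-w|}{|z-\xi||w-\xi|}\leq\frac{2|z-w|^{1/4}}{|z-\xi|^{5/4}} .
\]
By~\eqref{cauchy} we thus have $|G(z)|\leq|G(w)|+C\eta^{1/4}(U(z)+U(w))$ for $z,w$ in the same dyadic square $S$ of side length~$\eta$. Integrate this over $S\times S$ with respect to $dA(z)\,d\nu(w)/\nu(S)$, use that $|S|/\nu(S)\leq2$, and sum over~$S$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{la2}
There are absolute constants $\kappa\in(0,1)$ and $k_0$ with the following property. Let $m>0$ and $n,k\in\N$ with $k\geq k_0$. Denote by $a(S)$ the mean value of $|G|/m$ over a square~$S$. Let $B$ be the set of all $z\in Q$ such that $|G(z)|\leq m$ and such that the dyadic subsquare $S$ of $Q$ of generation $n$ containing $z$ satisfies $a(S)\geq2^n$. Then
\[
|B|\leq2\cdot2^{-\kappa n/k}(1+a(Q))^{1/k^2}|Q| .
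\]
\end{lemma}
\begin{proof}
Fix a power $\eta$ of $2$ with $144C_2\eta^{1/4}\leq1$. We will take $\kappa$ small, depending only on $\eta$, and $k_0=26/\kappa$. Put $\alpha=\kappa/k$ and $\beta(S)=|B\cap S|/|S|$. For a dyadic square $S$ of generation $j(S)$ let
\[
\Phi(S)=\beta(S)\,2^{\alpha(n-j(S))}(1+a(S))^{-1/k^2}.
\]
Suppose that the conclusion is false, so that $\Phi(Q)>2$. Since $\Phi(S)\leq1$ for $j(S)\geq n$, the function $\Phi$ attains its maximum at some square~$Q_0$. Put $\beta_0=\beta(Q_0)$. From $\Phi(Q_0)>2$ we get
\begin{equation}\label{start}
\beta_0>2^{1-\alpha n}\quad\text{and}\quad n-j(Q_0)>1/\alpha\geq6 .
\end{equation}
We rescale so that $\ell(Q_0)=1$. From now on all dyadic squares are subsquares of~$Q_0$. The maximality of $\Phi(Q_0)$ and the inequality $a(S)\leq\ell(S)^{-2}a(Q_0)$ give
\begin{equation}\label{max}
\frac{\beta(S)}{\beta_0}\leq\ell(S)^{-\alpha}\left(\frac{1+a(S)}{1+a(Q_0)}\right)^{1/k^2}\leq\ell(S)^{-2\alpha}.
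\end{equation}
Call a dyadic square $S$ \emph{poor} if $\beta(S)<\beta_0/2$.

\smallskip
\emph{Step 1: Poor squares along a curve.} Let $\Gamma$ be a curve of length at most~$1$. Let $\mathcal P$ be a finite non-empty family of disjoint poor squares $S$ satisfying $\dist(S,\Gamma)\leq2\ell(S)/\eta$. We claim that
\begin{equation}\label{poor}
\sum_{S\in\mathcal P}|S|\leq C\alpha .
\end{equation}
Let $\mathcal T$ be the family of dyadic squares which strictly contain a member of~$\mathcal P$. Those children of members of $\mathcal T$ which are not in $\mathcal T$ form a partition $\mathcal S$ of $Q_0$, and $\mathcal P\subset\mathcal S$. Every $S\in\mathcal T$ satisfies $\dist(S,\Gamma)\leq\ell(S)/\eta$. Hence $\mathcal T$ and $\mathcal S$ contain at most $C/s$ squares of side length~$s$, and so $\sum_{\mathcal S}\ell(S)^{3/2}\leq C$. By~\eqref{max},
\[
1=\sum_{\mathcal S}|S|\frac{\beta(S)}{\beta_0}\leq\sum_{\mathcal S}|S|\ell(S)^{-2\alpha}-\frac12\sum_{\mathcal P}|S| .
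\]
By convexity, $s^{-2\alpha}\leq1+4\alpha s^{-1/2}$ for $0<s\leq1$. Inserting this proves~\eqref{poor}.

In particular, each poor square has area at most $C\kappa$. For small $\kappa$ there is therefore no poor square of side length at least $2^{-6}\eta$.

\smallskip
\emph{Step 2: A chain of squares.} Call a dyadic square $R$ \emph{regular} if it meets no poor square $S$ with $\ell(S)\geq\eta\ell(R)$. All dyadic squares of side length $2^{-6}$ are regular. Let $R_0$ be one of them which has the center of $Q_0$ as a vertex. By~\eqref{start}, the set $B\cap R_0$ is covered by disjoint subsquares $S$ of $R_0$ with $a(S)\geq2^n$. Since $R_0$ is not poor,
\[
a(R_0)\geq2^n\beta(R_0)\geq2^{(1-\alpha)n}\geq8 .
\]
We construct regular squares $R_1,R_2,\dots$, with side lengths $\ell_i$ and centers $w_i$, such that
\begin{equation}\label{chain}
\frac{\ell_i}2\leq\ell_{i+1}\leq2^{-6},\quad|w_{i+1}-w_i|\leq3\ell_i+\ell_{i+1},\quad\int_{R_{i+1}}\!|G|\,dA\geq2\int_{R_i}\!|G|\,dA .
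\end{equation}
Suppose that $R_0,\dots,R_i$ have been found, that $i<k$ and that $\ell_0+\dots+\ell_i\leq1/16$. Then $|w_i-w_0|\leq1/4$ and hence $3R_i\subset Q_0$. Moreover, $a(R_i)\geq a(R_0)\geq8$ and $\ell_i^{-2\alpha}\leq2^{2\alpha(k+6)}\leq2$. By~\eqref{max} and the regularity of $R_i$, Lemma~\ref{la1} applies to $R_i$ and $d\nu=\beta_0^{-1}1_B\,dA$. Since $|G|\leq m$ on~$B$,
\[
2\int_{R_i}|G|\,d\nu\leq4m|R_i|\leq\frac12\int_{R_i}|G|\,dA .
\]
Lemma~\ref{la1} now gives $\int_{3R_i}|G|\,dA\geq72\int_{R_i}|G|\,dA$. So one of the $36$ dyadic squares $R'\subset3R_i$ of side length $\ell_i/2$ satisfies $\int_{R'}|G|\,dA\geq2\int_{R_i}|G|\,dA$. Let $R_{i+1}$ be the smallest regular square containing~$R'$. Then~\eqref{chain} holds.

The construction stops at the first index $s$ for which $\ell_0+\dots+\ell_s>1/16$ or $s=k$. Note that the $R_i$ are distinct, by~\eqref{chain}.

\smallskip
\emph{Step 3: Both alternatives are impossible.} Suppose first that $\ell_0+\dots+\ell_s>1/16$. Let $I$ be the set of $i\in\{1,\dots,s\}$ with $\ell_i\neq\ell_{i-1}/2$. Summing geometric series gives $\sum_{i=0}^s\ell_i\leq2\ell_0+2\sum_I\ell_i$, so that $\sum_I\ell_i\geq2^{-6}$.

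For $i\in I$ the square $R_i$ is regular but has a child which is not. Hence $R_i$ contains a poor square $S_i$ with $\ell(S_i)=\eta\ell_i/2$, and $S_i$ lies in no larger poor square. As $S_i$ determines $R_i$, the $S_i$ are distinct maximal poor squares and thus disjoint. The polygon through $w_0,\dots,w_s$ has length at most~$1$. So~\eqref{poor} and the Cauchy--Schwarz inequality give
\[
\frac{C\kappa}k\geq\sum_I|S_i|=\frac{\eta^2}4\sum_I\ell_i^2\geq\frac{2^{-14}\eta^2}k ,
\]
which is false for small~$\kappa$.

Suppose now that $s=k$. Then $a(R_0)\leq2^{12-k}a(Q_0)$ by~\eqref{chain}, and hence $1+a(R_0)\leq2^{-k/2}(1+a(Q_0))$. By~\eqref{max} we have $\beta(R_0)\leq2^{12\alpha}2^{-1/(2k)}\beta_0$, while $\beta(S)\leq2^{12\alpha}\beta_0$ for the other dyadic squares of side length~$2^{-6}$. Averaging over all these squares yields
\[
1\leq2^{12\alpha}\bigl(1-2^{-12}(1-2^{-1/(2k)})\bigr)\leq2^{12\kappa/k}\bigl(1-2^{-14}/k\bigr).
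\]
This is again false for small~$\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We may assume that $\ell=1$. We may also assume that $\mu$ is large, since otherwise we can take $E=Q$. For $m\geq\mu$ we will find a set $E_m$ outside of which the conclusion holds at all points $z$ with $m^{4/5}\leq|G(z)|\leq m$.

Choose $n$ such that $t=2^{-n}$ satisfies $m^{-1/20}\leq t<2m^{-1/20}$, and put $\delta=m^{-3/4}\leq t^2$. Let $B$ be as in Lemma~\ref{la2}. A point $z\in Q\setminus B$ with $|G(z)|\leq m$ lies in a dyadic square $S$ with $\ell(S)=t$ and $\int_S|G|\,dA\leq mt$. For such a square take $\chi$ supported in $S$, with $|\nabla\chi|\leq C/t^2$, and with $\chi=1$ at all points of $S$ whose distance from $\partial S$ is at least~$t^2$. Then $\|\sigma\|\leq Cm/t$ by~\eqref{mass}. The function
\[
V(z)=\int_{|\xi-z|\geq2\delta}\frac{d|\sigma|(\xi)}{|z-\xi|^2}
\]
satisfies $\int_SV\,dA\leq C(m/t)\log m$. We remove from $S$ the points within distance $3t^2$ of $\partial S$, the points within distance $2\delta$ of a zero $z_j$ with $\chi(z_j)=1$, and the points where $V>m^{5/4}$. The area removed is at most
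\[
C\bigl(t+\delta^2mt^{-3}+m^{-1/4}t^{-3}\log m\bigr)|S|\leq Cm^{-1/20}|S| .
\]
If $z$ is a remaining point, then $\chi=1$ on $D(z,2\delta)$ and $|\sigma|(D(z,2\delta))=0$. So $|G'|\leq4V(z)$ in $D(z,\delta)$ by~\eqref{cauchy}, and $|G-G(z)|\leq4m^{1/2}$ there. If $|G(z)|\geq m^{4/5}$, then $4m^{1/2}\leq\frac12|G(z)|$ and $\mu^{1/20}/|G(z)|\leq\delta$, as required.

Let $E_m$ be the union of $B$ and the sets removed. By Lemma~\ref{la2},
\[
|E_m|\leq Cm^{-\kappa/(20k)}N^{1/k^2}\quad\text{for }k\geq k_0 .
\]
We take $k=\lceil\Lambda\log N/\log\mu\rceil$ with $\Lambda=\max\{k_0,40/\kappa\}$. Then $N^{1/k^2}\leq m^{\kappa/(40k)}$. With $c_1=\kappa/(80\Lambda)$ we obtain
\[
|E_m|\leq C\exp(-c_1\log m\log\mu/\log N).
\]
Put $x=c_1(\log\mu)^2/\log N$. If $x<1$, we take $E=Q$. Otherwise let $E$ consist of the zeros of $g$ in $Q$ and the sets $E_m$ with $m=\mu^{(5/4)^j}$, $j\geq1$. Then $|E|\leq C\sum_j\exp(-(5/4)^jx)\leq Ce^{-x}$.
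\end{proof}

\section{Proofs of Theorems~\ref{t1}, \ref{t3} and~\ref{t4}}\label{s3}
We need the estimate $n(r)\leq\log M(er,f)+\O(1)$, which follows from Nevanlinna's first fundamental theorem; see~\cite[Section~2]{Ber}. We also use the following two results, which are \cite[Lemma~2.1]{Ber} and \cite[Theorem~3.1]{Six}. Here $\cE_\alpha(x)=\exp(x^\alpha)$.

\begin{lemma}\label{la3}
If $\beta>\alpha>0$, there is $x_0$ such that $\cE_\alpha^j(x)\geq\cE_\beta^{j-2}(x)$ for $j\geq4$ and $x\geq x_0$.
\end{lemma}

\begin{lemma}\label{la4}
Let $z\in I(f)$ and suppose that $|L(f^j(z))|\geq2$ for all large~$j$. Then $z$ lies in $J(f)$ or in a multiply connected component of $F(f)$.
\end{lemma}

For a measurable set $X\subset\Delta$ on which $L\neq0,\infty$ and a measurable function $h\geq0$ we put
\[
\cL_Xh(w)=\sum_{z\in X,\ f(z)=w}\frac{h(z)}{|L(z)|^2}.
\]
This is the density, with respect to logarithmic area, of the image under $f$ of the measure $1_Xh\,dA/|z|^2$. Suppose now that $Y$ is such a set and $f(Y)\subset\Delta$. Put
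\[
T(Y)=\{z\colon f^j(z)\in Y\text{ for all }j\geq0\}.
\]
Let $S\subset\Delta$ and $W\subset\Delta\setminus Y$. The set of $z\in S$ for which the first point of the orbit $(f^j(z))_{j\geq0}$ outside $Y$ belongs to $W$ has logarithmic area
\begin{equation}\label{exit}
\sum_{j=0}^\infty\int_W\cL_Y^j1_S(w)\,\frac{dA(w)}{|w|^2}.
\end{equation}
If $\cL_Y1\leq\frac12$, this is at most $2\logarea W$. In particular,
\begin{equation}\label{contr}
\cL_Y1\leq\tfrac12\quad\Longrightarrow\quad\logarea(\Delta\setminus T(Y))\leq2\logarea(\Delta\setminus Y).
\end{equation}
This is the argument of~\cite{Ber}. Our task is to estimate $\cL_Y1$.

We recall a classical fact. If $g$ has no zeros in $D(\zeta,d)$ and takes no value more than $p$ times there, then
\begin{equation}\label{bloch}
|g'(\zeta)/g(\zeta)|\leq Cp/d
\end{equation}
with an absolute constant~$C$. Indeed, the image of $\log g$ contains no disk of radius greater than $\pi p$, so~\eqref{bloch} follows from Bloch's theorem.

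From now on $g(\zeta)=f(e^\zeta)$, so that $G(\zeta)=L(e^\zeta)$.

\begin{lemma}\label{la5}
There is an absolute constant $C_3$ with the following property. Let $Q$ be a square of side length $\ell\leq1$ with $3Q\subset\{\zeta\colon\re\zeta\leq\log r\}$ and $\exp Q\subset\Delta$. Let $N\geq C_3n(r)^2$ and $4^{20}\leq\mu\leq N$, and put $\tau=\mu^{1/20}$. Then there is a set $E\subset\exp Q$, whose logarithmic area is bounded by the right hand side of~\eqref{Ebound}, such that
\[
X=\{z\in\exp Q\setminus E\colon\ell|L(z)|\geq\mu\}
\]
has the following properties.
\begin{itemize}
\item[(i)] If $e^\zeta\in X$, then the local inverse at $\zeta$ of any branch of $\log g$ extends univalently to $D(\log g(\zeta),\tau/2)$. The modulus of its derivative lies between $\frac23|L(e^\zeta)|^{-1}$ and $2|L(e^\zeta)|^{-1}$.
\item[(ii)] For $w\neq0$ and $1\leq b\leq\tau/4$,
\[
\cL_X1(w)\leq\frac1b\logarea\bigl\{z\in\exp Q\colon\bigl|\log|f(z)/w|\bigr|<b\bigr\}.
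\]
In particular, $\cL_X1\leq4\ell^2/\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
In $3Q$ the function $g$ takes no value more than $n(r)$ times. If $\zeta_j$ are its zeros there, then~\eqref{bloch} gives
\[
|G(\zeta)|\leq Cn(r)\Bigl(\frac1\ell+\sum_j\frac1{|\zeta-\zeta_j|}\Bigr)\quad\text{for }\zeta\in Q .
\]
Hence $\int_Q|G|\,dA\leq C_3\ell\,n(r)^2$. Let $E$ be the image under $\exp$ of the exceptional set in Proposition~\ref{prop}. If $\zeta\in Q$ and $e^\zeta\in X$, then the derivative of $\log g$ differs from $G(\zeta)$ by at most $\frac12|G(\zeta)|$ in the disk $D(\zeta,\tau/|G(\zeta)|)\subset Q$. So $\log g$ is univalent in this disk and its image contains $D(\log g(\zeta),\tau/2)$. This proves~(i).

Let $\Pi=\{we^{x+iy}\colon|x|<b,\ |y|<1\}$. For each $z\in X$ with $f(z)=w$ we obtain a branch $\varphi\colon\Pi\to\exp Q$ of $f^{-1}$ with $\varphi(w)=z$ and $\logarea\varphi(\Pi)\geq\frac49\cdot4b\,|L(z)|^{-2}$. Different branches have disjoint images, and these lie in the set occurring in~(ii). This proves~(ii).
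\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We take $C_0=\sqrt{72/c_1}$. The first part of the argument will be used again, so we give it in some generality. Let $\rho'>\rho(f)$ and $N_k=e^{3\rho'k}$, and let $\mu_k$ be numbers with $e^{\sqrt k}\leq\mu_k\leq N_k$ for large~$k$. Put $\tau_k=\mu_k^{1/20}$ and
\[
A_k=\{z\colon e^k\leq|z|<e^{k+1}\}.
\]
This annulus is the union of the images under $\exp$ of seven unit squares. For large $k$ we have $C_3n(e^{k+2})^2\leq N_k$. So Lemma~\ref{la5} yields a set $E_k\subset A_k$ with
\[
\logarea E_k\leq\delta_k:=7C_1\exp\!\left(-\frac{c_1(\log\mu_k)^2}{3\rho'k}\right)
\]
such that $X_k=\{z\in A_k\setminus E_k\colon|L(z)|\geq\mu_k\}$ satisfies $\cL_{X_k}1\leq28/\tau_k$. It follows that
\begin{equation}\label{small}
\logarea\{z\in X_k\colon0\leq\log|f(z)|<\sqrt{\tau_k}\}\leq56\pi/\sqrt{\tau_k},
\end{equation}
and this is summable in~$k$. For a large $k_1$ let
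\[
Y=\bigcup_{k\geq k_1}\{z\in X_k\colon\log|f(z)|\geq\sqrt{\tau_k}\}.
\]
Then $\cL_Y1\leq\frac12$. Since $\sqrt{\tau_k}\geq\exp(\sqrt k/40)$, we also have
\begin{equation}\label{fast}
\log|f(z)|\geq\cE_{1/3}(\log|z|)\quad\text{for }z\in Y .
\end{equation}
On the other hand, $\log M(e^x,f)\leq\cE_2(x)$ for $x\geq k_1$. For $z\in T(Y)$ and $j\geq4$, Lemma~\ref{la3} thus gives
\[
\log|f^j(z)|\geq\cE_{1/3}^j(k_1)\geq\cE_2^{j-2}(k_1)\geq\log M^{j-2}(e^{k_1},f).
\]
Hence $T(Y)\subset A(f)$. By Lemma~\ref{la4} we also have $T(Y)\subset J(f)$ if $F(f)$ has no multiply connected component.

If~\eqref{H} holds and $\psi(e^k)\geq\mu_k$ for large $k$, then~\eqref{small} shows that
\begin{equation}\label{compl}
\Delta\setminus Y\subset W\cup\bigcup_{k\geq k_1}E_k\quad\text{with }\logarea W<\infty .
\end{equation}
Now choose $\rho'>\rho(f)$ with $\lambda(\psi)>C_0\sqrt{\rho'}$ and put $\mu_k=\exp(C_0\sqrt{\rho'k\log k})$. Then $\delta_k=7C_1k^{-24}$, so that $\logarea(\Delta\setminus Y)<\infty$. The theorem follows from~\eqref{contr}.
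\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We use the same construction with $\mu_k=\psi(e^k)$. Then $\delta_k=7C_1\exp(-c\log^{[q-1]}k)$ for some $c>0$. It suffices to show that $\logarea(A_k\setminus T(Y))\to0$ as $k\to\infty$.

Put $\|h\|_*=\sum_l\sup_{A_l}h$. Lemma~\ref{la5}(ii) with $b=1$ gives
\[
\|\cL_{X_k}1\|_*\leq7\sum_l\logarea\{z\in A_k\colon l-1<\log|f(z)|<l+2\}\leq42\pi .
\]
Hence $\|\cL_Yh\|_*\leq42\pi\|h\|_*$ for all $h\geq0$. So $h_j=\cL_Y^j1_{A_k}$ satisfies $h_j\leq2^{-j}$ and $\|h_j\|_*\leq(42\pi)^j$. By~\eqref{fast}, $h_j(w)=0$ unless $\log|w|\geq\cE_{1/3}^j(k)$. Now~\eqref{exit} and~\eqref{compl} give
\[
\logarea(A_k\setminus T(Y))\leq2\logarea\bigl(W\setminus D(0,e^k)\bigr)+\sum_{j=0}^\infty(42\pi)^j\,\delta_{\lfloor\cE_{1/3}^j(k)\rfloor}.
\]
The series converges for large $k$, since $\log^{[q-1]}\cE_{1/3}^j(k)$ grows faster than any multiple of~$j$. Each of its terms decreases to $0$ as $k\to\infty$. Thus the right hand side tends to~$0$.
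\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $r_k=\inf\{r\colon n(r)\geq2^k\}$ and $B_k=\{z\colon r_k<|z|<r_{k+1}\}$. For large $k$ we will find $X_k\subset B_k$, with $|L|\geq2$ on $X_k$, such that
\begin{equation}\label{goal}
\cL_{X_k}1=\O(k^{-2}),\qquad\logarea\bigl(\{z\in B_k\colon|L(z)|\geq\Psi(2^k)\}\setminus X_k\bigr)=\O(k^{-2}).
\end{equation}
The theorem then follows from~\eqref{contr} and Lemma~\ref{la4}, applied to the set $Y$ of all $z\in\bigcup_{k\geq k_1}X_k$ with $|f(z)|\geq(1+\varepsilon)|z|$.

Put $p=2^{k+1}$ and $R=r_{k+1}$, so that $f$ takes every value fewer than $p$ times in $D(0,R)$. The set $X'=\{z\in B_k\colon p^{2/3}\leq|L(z)|<\infty\}$ therefore satisfies $\cL_{X'}1\leq p^{-1/3}$.

\smallskip
\emph{Claim.} Apart from a set of logarithmic area $\O(k^{-2})$, the set $B_k\setminus X'$ is covered by $\O(k^4)$ of the annuli~$A_l$.
\smallskip

Assume this for the moment and put $\ell=k^{-2}$. We discard the points of $B_k$ with $|z|\geq Re^{-3\ell}$. What remains of $B_k$ in these annuli is covered by the images of $\O(k^8)$ squares of side length $\ell$ to which Lemma~\ref{la5} applies, with $N=e^{3k}$ and $\mu=\ell\Psi(2^k)$. Since $\log\mu\geq\frac12C_0\sqrt{k\log k}$, the exceptional sets have total logarithmic area $\O(k^4k^{-c_1C_0^2/12})=\O(k^{-2})$. The bounds in Lemma~\ref{la5}(ii) add up to $\O(k^4\mu^{-1/20})$. So~\eqref{goal} holds for the union of $X'$ and the sets $X\cap B_k$ obtained from the lemma.

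In proving the claim we may assume that $R>p^5r_k$, since otherwise $\O(k)$ annuli cover~$B_k$. Write $f=Pe^h$ in $D(0,R)$, where $P(z)=\prod_j(z-a_j)$ has degree less than~$p$. Some circle $|z|=s$ with $R/4\leq s\leq R/2$ has distance at least $R/(8p)$ from all~$a_j$. By~\eqref{bloch} we have $|h'|=|f'/f-P'/P|\leq Cp^2/R$ on this circle, and hence inside it. Thus
\begin{equation}\label{hsmall}
|zh'(z)|\leq1\quad\text{and}\quad|h(z)-h(0)|\leq1\quad\text{for }|z|\leq R/p^3 .
\end{equation}
Let $r=2r_k$ and choose $a$ with $n(r,a)\geq p/2$. Dividing $f-a$ by Blaschke factors of $D(0,4r)$ gives $M(r,f-a)\leq(8/15)^{p/2}M(4r,f-a)$. For large $k$ we have $M(r,f-a)\geq\frac14M(r,f)$ and $M(4r,f-a)\leq2M(4r,f)$. Together with~\eqref{hsmall} and Jensen's formula for $P$ this yields
\[
\frac18\left(\frac{15}8\right)^{p/2}\leq\frac{M(4r,f)}{M(r,f)}\leq e^2\prod_j\frac{4r+|a_j|}{\max\{r,|a_j|\}}\leq e^6\,5^{n(pr,0)}.
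\]
Hence $n(pr,0)\geq p/8$ for large~$k$.

The part of $B_k$ outside $\{z\colon pr\leq|z|\leq R/p^3\}$ is covered by $\O(k)$ annuli~$A_l$. For $pr\leq|z|\leq R/p^3$ we have
\[
|L(z)-n(|z|,0)|\leq1+\Omega(z),\quad\text{where}\quad\Omega(z)=\sum_j\frac{\min\{|z|,|a_j|\}}{|z-a_j|}.
\]
So $\Omega(z)\geq p/9$ if in addition $|L(z)|<p^{2/3}$. Let $b_l$ be the $L^{3/2}$-norm of $\Omega$ on $A_l$ with respect to logarithmic area. A zero $a_j\neq0$ contributes at most $C\exp(-|l-\log|a_j||)$ to $b_l$, so that $\sum_lb_l\leq Cp$. Thus $b_l>pk^{-4}$ for only $\O(k^4)$ indices~$l$. By Chebyshev's inequality, the set where $\Omega\geq p/9$ meets the other annuli in a set of logarithmic area at most
\[
\sum_{b_l\leq pk^{-4}}(9b_l/p)^{3/2}\leq27k^{-2}\sum_lb_l/p=\O(k^{-2}).
\]
This proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{t2}}
We will construct $f$ so that it maps many small squares, almost affinely, into a sparse sequence of larger squares which lie in the attracting basin of~$0$. A random term will ensure that $f$ and $L$ are large at most other points.

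Let $0<\epsilon\leq\frac12$ and $n\geq0$. Start with a closed square with sides parallel to the axes. Then, $n$ times, replace each square by the four squares in its corners whose side length is $(1-\epsilon)/2$ times its own. We call the result a set of \emph{type} $(n,\epsilon)$. It occupies the fraction $(1-\epsilon)^{2n}\geq e^{-4n\epsilon}$ of the initial square.

\begin{lemma}\label{la6}
There is an absolute constant $C_4\geq2$ with the following property. Let $a>0$ and let $K$ be of type $(n,\epsilon)$, with an initial square of center $a$ and side length $\ell\leq a/10$. If $v$ is positive and harmonic in $\C\setminus K$, then
\[
v(z)\geq e^{-C_4(1+n/\epsilon)}\left(\frac{\dist(z,K)}a\right)^{C_4}\max_{|\zeta-a|=a/3}v(\zeta)\quad\text{for }z\in D(a,a/3)\setminus K .
\]
\end{lemma}
\begin{proof}
Put $d=\dist(z,K)$ and define the cost of a path as $\int|d\zeta|/\dist(\zeta,K)$. By Harnack's inequality it suffices to join $z$ to the circle $|\zeta-a|=a/3$ at cost $\O(1+n/\epsilon+\log(a/d))$. Write $K=a+I\times I$ with $I\subset[-\ell/2,\ell/2]$ and $z=a+x+iy$. By symmetry we may assume that $\dist(y,I)\leq\dist(x,I)$. If $|x|>\ell/2$, we move $x$ away from $I$, at cost $\O(\log(a/d))$.

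Otherwise $x$ lies in the gap removed from an interval of some generation $j<n$ and length~$\ell_j$. We move $x$ to the midpoint of this gap, at cost $\O(\log(a/d))$. The vertical line through the new point has distance at least $\epsilon\ell_j/2$ from~$K$. If $j\geq1$, then $y$ is within $8\ell_j$ of the midpoint of a gap of generation $j-1$, and we move $y$ there at cost $\O(1/\epsilon)$. We continue with the roles of $x$ and $y$ interchanged until generation $0$ is reached. Then we move the free coordinate to $\ell$, at cost $\O(1/\epsilon)$, and are in the first case.
\end{proof}

The following is the one-dimensional case of H\"ormander's theorem~\cite[Theorem~2.2.1$'$]{Hor}.

\begin{lemma}\label{la7}
Let $\phi$ be subharmonic in $\C$, and suppose that $\nabla^2\phi\geq\omega$ in the sense of distributions, where $\omega$ is positive and continuous. If $h\in L^2_{\mathrm{loc}}$ and the integral on the right is finite, then $\bar\partial v=h$ has a solution with
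\[
\int|v|^2e^{-2\phi}\,dA\leq C\int|h|^2e^{-2\phi}\omega^{-1}\,dA ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t2}]
We take $c_0=(288C_4)^{-1/2}$. The constants $C$ and $c$ may now depend on $\rho$, and only large indices $k$ are considered.

\smallskip
\emph{Step 1: The sets $K_k$.} Put $a_k=e^k$. The disks $D_k=D(a_k,a_k/3)$ have disjoint closures. Let $\theta(\xi)=\log|\xi|+\frac12(1-|\xi|^2)$ for $|\xi|<1$ and $\theta(\xi)=0$ otherwise. Then $\theta\leq0$ and $\nabla^2\theta\geq-2\cdot1_{D(0,1)}$. For small $\gamma>0$ the functions
\[
b_k(z)=|z|^\rho+\gamma a_k^\rho\,\theta(3(z-a_k)/a_k)
\]
are therefore subharmonic. Choose $\gamma_1\in(0,1/10)$, independent of $k$, such that $b_k\leq-a_k^\rho$ in $D(a_k,\gamma_1a_k)$.

Let $n_k$ be the least integer with $2^{n_k}\geq k^2\psi(e^{k+1})$, and put $\epsilon_k=4C_4n_k/(\rho k)$. Let $\cK$ be the set of those $k$ which are not powers of $2$ and satisfy $n_k\epsilon_k\leq\frac18\log k$. There are arbitrarily large $r$ with $\log\psi(r)\leq c_0\sqrt{\rho\log r\log\log r}$. For such $r$ and $\frac12\log r\leq k\leq\log r-1$ we have $n_k\leq3c_0\sqrt{\rho k\log k}$, so that $k\in\cK$ unless $k$ is a power of~$2$. Hence
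\begin{equation}\label{div}
\sum_{k\in\cK}e^{-4n_k\epsilon_k}\geq\sum_{k\in\cK}k^{-1/2}=\infty .
\end{equation}
For $k\in\cK$ let $K_k$ be the set of type $(n_k,\epsilon_k)$ whose initial square has center $a_k$ and side length $\gamma_1a_k$. Its components have side length $\ell_k\leq2^{-n_k}a_k$. For $k=2^j$ let $K_k$ be the closed square with center $a_k$ and side length $a_k/j$. The remaining indices $k$ are not used.

Put $d_k=a_k^{1-\rho/(8C_4)}$ and $K_k'=\{z\in K_k\colon\dist(z,\partial K_k)\geq3d_k\}$. For $k\in\cK$ we have $n_k=o(k)$, and so $d_k=o(\epsilon_k\ell_k)$ and
\begin{equation}\label{Karea}
\logarea K_k'\geq ce^{-4n_k\epsilon_k}.
\end{equation}
Let $V$ be the set of $z\in\Delta$ with $\dist(z,K_k)>3d_k$ for all~$k$. For $k\in\cK$ the $3d_k$-neighborhood of $\partial K_k$ has logarithmic area $\O(4^{n_k}d_k/a_k)$. For $k=2^j$ the $3d_k$-neighborhood of $K_k$ has logarithmic area $\O(j^{-2})$. Thus
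\begin{equation}\label{rest}
\logarea\Bigl(\Delta\setminus\Bigl(V\cup\bigcup_{k\in\cK}K_k'\Bigr)\Bigr)<\infty .
\end{equation}

\emph{Step 2: The weight.} Let $v_k$ be the Green function of $\C\setminus K_k$ with pole at $\infty$, extended by $0$ and multiplied by a constant so that its maximum on $\overline{D_k}$ is $(a_k/2)^\rho$. Put $u=\max\{b_k,v_k-a_k^{\rho/3}\}$ in each disk $D_k$ that is used, and $u(z)=|z|^\rho$ elsewhere. Then $u=b_k$ near $\partial D_k$, so $u$ is continuous and subharmonic, and $u(z)\leq|z|^\rho$. Moreover,
\begin{equation}\label{ubounds}
u=-a_k^{\rho/3}\ \text{ on }K_k,\qquad u(z)\geq a_k^{\rho/2}\ \text{ if }z\in D_k\text{ and }\dist(z,K_k)\geq d_k ,
\end{equation}
since Lemma~\ref{la6} gives $v_k(z)\geq ca_k^{\rho-\rho/4-\rho/8}$ for these~$z$. Let
\[
\phi(z)=u(z)+(1+|z|^2)^{\rho/8},\qquad\omega(z)=\nabla^2(1+|z|^2)^{\rho/8}\geq c(1+|z|)^{\rho/4-2}.
\]
Let $H$ be the Hilbert space of entire functions with $\|h\|^2=\int|h|^2e^{-2\phi}dA<\infty$.

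We need a standard consequence of Lemma~\ref{la7}. For large $z_0$ put $s=\Lambda|z_0|^{1-\rho/8}$ and $D=D(z_0,s)$, where the constant $\Lambda$ is so large that $\omega\geq8/s^2$ in~$D$. Then for each $h$ holomorphic in $D$ there is $\tilde h\in H$ with
\begin{equation}\label{local}
\tilde h(z_0)=h(z_0),\qquad\tilde h'(z_0)=h'(z_0),\qquad\|\tilde h\|^2\leq C\int_D|h|^2e^{-2\phi}dA ,
\end{equation}
provided the integral is finite. To see this, take a smooth $\chi$ supported in $D$, with $\chi=1$ on $D(z_0,s/2)$ and $|\nabla\chi|\leq C/s$. Solve $\bar\partial v=h\,\bar\partial\chi$ using the weight $\phi_1=\phi+2\theta((z-z_0)/s)$. We have $\nabla^2\phi_1\geq\omega/2$ and $\phi_1\leq\phi$, and $\phi-\phi_1$ is bounded where $\bar\partial\chi\neq0$. The singularity of $e^{-2\phi_1}$ forces $v(z_0)=v'(z_0)=0$. So $\tilde h=\chi h-v$ satisfies~\eqref{local}.

\smallskip
\emph{Step 3: The function.} For $k\in\cK$ choose $k^*=2^j$ with $a_k^{\rho/5}\leq k^*<2a_k^{\rho/5}$, and note that $j=\O(k)$. In the $2d_k$-neighborhood of a component of $K_k$ with center $w$ put
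\[
m(z)=a_{k^*}\left(1+\frac{z-w}{10j\ell_k}\right).
\]
Put $m=0$ outside these neighborhoods. Let $\chi$ be smooth and supported in them, with $\chi=1$ where $\dist(z,K_k)\leq d_k$ and with $|\nabla\chi|\leq C/d_k$ in $D_k$, for $k\in\cK$. In $D_k$ we have $|m|\leq2\exp(2a_k^{\rho/5})$, while $\phi\geq a_k^{\rho/2}$ where $\bar\partial\chi\neq0$. By Lemma~\ref{la7} there is thus a function $v$ with $\int|v|^2e^{-2\phi}dA<\infty$ such that $f_0=\chi m/z^2-v$ is entire.

Let $(h_i)$ be an orthonormal basis of $H$ and let $\xi_i$ be independent standard complex Gaussian random variables. Put
\[
\Sigma(z)^2=\sum_i|h_i(z)|^2=\max_{\|h\|\leq1}|h(z)|^2 .
\]
The mean value inequality gives $\Sigma(z)+|f_0(z)|\leq\exp(C|z|^\rho)$ for large~$z$. So $\Gamma=\sum_i\xi_ih_i$ is almost surely entire, with $\mathbb E|\Gamma(z)|^2=\Sigma(z)^2$. We define
\[
f(z)=z^2f_1(z),\qquad f_1=f_0+\Gamma .
\]
Applying Markov's inequality and the Borel--Cantelli lemma to the integrals of $|\Gamma|^2$ over $D(0,n)$, $n\in\N$, we see that $\rho(f)\leq\rho$ almost surely. The origin is a superattracting fixed point of~$f$. Let $U$ be its basin.

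\smallskip
\emph{Step 4: The behavior on $K_k'$.} Consider the points of $K_k$ at distance at least $d_k$ from $\partial K_k$. By~\eqref{ubounds} and the mean value inequality, $\Sigma$ and $|v|$ are at most $\exp(-a_k^{\rho/3}/2)$ there. We apply the Borel--Cantelli lemma to the integrals of $|\Gamma|^2$ over these sets and then use Cauchy's estimates. It follows that, almost surely,
\[
|f-m|+|f'-m'|\leq\exp(-a_k^{\rho/4})\quad\text{on }K_k'
\]
for all large~$k$. For large $k=2^j$ this gives $K_k'\subset U$. For large $k\in\cK$ it gives $f(K_k')\subset K_{k^*}'$, so that again $K_k'\subset U$. By~\eqref{div} and~\eqref{Karea} we conclude that $\logarea(\Delta\setminus I(f))=\infty$. For large $k\in\cK$ and $z\in K_k'$ we also obtain
\begin{equation}\label{inside}
|f(z)|\geq\exp(|z|^{\rho/10}),\qquad|L(z)|\geq\frac{ca_k}{j\ell_k}\geq\frac{c\,2^{n_k}}k\geq\psi(|z|).
\end{equation}

\emph{Step 5: The behavior on $V$.} Let $z_0\in V$ be large, and let $s$ and $D$ be as in Step~2. If $D$ meets $D_k$, then $s\leq d_k$. So in $D$ we have $f_0=-v$ and $\phi\geq c|z_0|^{\rho/2}$. We apply~\eqref{local} three times.
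\begin{itemize}
\item With $h=1$ we get $\Sigma(z_0)\geq\exp(|z_0|^{\rho/3})$. If $\re z_0<0$, we even get $\Sigma(z_0)\geq\exp(c|z_0|^\rho)$.
\item With $h=f_0$ we get $|f_0(z_0)|\leq C\Sigma(z_0)$.
\item With $h(z)=(z-z_0)h_*(z)$, where $\|h_*\|=1$ and $|h_*(z_0)|=\Sigma(z_0)$, we see that the variance of $f_1'(z_0)$, which equals $\max_{\|h\|\leq1}|h'(z_0)|^2$, is at least $c\Sigma(z_0)^2/s^2$.
\end{itemize}
Put $t=\log|z_0|$. As $f_1(z_0)$ and $f_1'(z_0)$ are complex Gaussian, the inequalities
\[
\Sigma(z_0)/t\leq|f_1(z_0)|\leq t\,\Sigma(z_0),\qquad|f_1'(z_0)|\geq\Sigma(z_0)/(st)
\]
hold with probability at least $1-C/t^2$. The function $(\log|z_0|)^{-2}$ is integrable near $\infty$ with respect to logarithmic area. By Fubini's theorem, almost surely these inequalities hold for all $z_0\in V$ outside a set of finite logarithmic area. For such $z_0$, if large,
\begin{equation}\label{outside}
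|f(z_0)|\geq\exp(|z_0|^{\rho/10}),\qquad|L(z_0)|\geq\frac{|z_0|}{st^2}-2\geq|z_0|^{\rho/10}.
\end{equation}
Now~\eqref{H2} follows from~\eqref{rest}, \eqref{inside} and~\eqref{outside}. The lower bound for $\Sigma$ in the left half-plane shows that $\rho(f)=\rho$. This proves the first assertion.

\smallskip
\emph{Step 6: The case $\log\psi(r)=\O(\sqrt{\log r})$.} Here $n_k\epsilon_k=\O(1)$. So $\cK$ contains all large $k$ which are not powers of $2$, and $\logarea K_k'\geq c$ for these $k$, with $c$ now also depending on~$\psi$. Construct $Y$ as in the proof of Theorem~\ref{t1}, with $\mu_k=e^{\rho k/10}$. Then $\sum\delta_k<\infty$. By~\eqref{small}, \eqref{rest} and~\eqref{outside}, the set $W=\Delta\setminus(Y\cup U)$ has finite logarithmic area. An escaping point of $\Delta$ either lies in $T(Y)$ or first leaves $Y$ at a point of~$W$. In view of~\eqref{exit} it remains to show that $\area T(Y)=0$.

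Let $z\in T(Y)$ and let $\zeta_j$ be a logarithm of $f^j(z)$. If $k_1$ is large, Lemma~\ref{la5}(i) gives inverse branches of $\log g$ on $D(\zeta_{j+1},20)$ which map $\zeta_{j+1}$ to $\zeta_j$ and whose derivatives have modulus at most~$\frac12$. Composing them we obtain univalent maps $\varphi_j$ on $D(\zeta_j,20)$ with $\varphi_j(\zeta_j)=\zeta_0$ and $|\varphi_j'|\leq2^{-j}$. For large $j$ the set $D(\zeta_j,10)\cap\exp^{-1}(U)$ has area at least $c$, and $\varphi_j$ maps it into $\exp^{-1}(U)$. By Koebe's distortion theorem, $U$ has positive upper density at~$z$. Since $U\cap T(Y)=\emptyset$, no point of $T(Y)$ is a density point of $T(Y)$. Hence $\area T(Y)=0$.
\end{proof}

\section{Remarks}
\begin{remark}
Suppose that $f$ has finite order and that its set of critical and asymptotic values is bounded. Then $|L(z)|\geq\frac1{4\pi}\log(|f(z)|/R)$ for some $R>0$, by a result of Eremenko and Lyubich; see~\cite[Proposition~1.1]{Ber}. So Theorem~\ref{t1} applies as soon as $\log|f(z)|\geq\psi(|z|)$ outside a set of finite logarithmic area, where $\lambda(\psi)>C_0\sqrt{\rho(f)}$. This improves~\cite[Theorem~1.4]{Ber}. We do not claim that it is optimal within this class.
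\end{remark}
\begin{remark}
The functions in Theorem~\ref{t2} satisfy $n(r)\leq r^{\rho+o(1)}$. Hence Theorem~\ref{t4} also becomes false if $C_0$ is replaced by a sufficiently small positive constant.
\end{remark}
\begin{remark}
Two questions are left open. We have not determined the best values of $C_0$ and~$c_0$. Also, for $\log\psi(r)=\O(\sqrt{\log r})$ we have shown that $I(f)\cap\Delta$ can have finite logarithmic area, but not that it can have area zero. Our construction gives no control over orbits which return infinitely often to the set $W$ in Step~6.
\end{remark}

\end{document}
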